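\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Fibrations by non-smooth curves of genus three]
{Fibrations by non-smooth curves of genus three\\ in characteristics two and three}
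\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14G17, 14H05, 14H45, 14D06, 14E05}

\begin{abstract}
We classify, up to birational equivalence, all fibrations by curves of arithmetic genus three and geometric genus one in characteristic two. This removes both hypotheses on the moving singularities from a theorem of Hilario and St\"ohr. We then treat every geometric genus, in characteristics two and three and over arbitrary fields, giving normal forms for the generic fibres with necessary and sufficient conditions on the coefficients. Together with the known results in characteristics five and seven, this completes the classification of the non-conservative separable function fields of genus three.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, Bertini's theorem says that the general fibre of a morphism between smooth varieties is smooth. Zariski discovered that over an algebraically closed field $k$ of characteristic $p>0$ there are proper fibrations $\Phi:T\to B$ by integral curves, with $T$ smooth, all of whose fibres are singular. The singular points sweep out horizontal prime divisors, called moving singularities. Up to birational equivalence over $B$, such a fibration is determined by its generic fibre $C$. This is a regular proper geometrically integral curve over $K=k(B)$, and its non-smooth points correspond to the moving singularities.

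Let $g$ be the arithmetic genus of $C$, and $\ov g$ the geometric genus of $\ov C=C\otimes_K\ov K$. Tate \cite{Tate52} proved that $2(g-\ov g)$ is divisible by $p-1$. Thus in each genus only finitely many characteristics occur, and one can ask for a list of the non-smooth curves. For $g=1$ these are the quasi-elliptic curves, described by Queen \cite{Que71}. The case $g=2$ was settled by Borges Neto \cite{Bor79} for odd $p$, and by Simarra Ca\~nate and St\"ohr \cite{SiSt16} for $p=2$.

For $g=3$ we have $p\in\{2,3,5,7\}$. The cases $p=7$ and $p=5$ were settled by Stichtenoth \cite{Sti78} and by St\"ohr and Villela \cite{StVi89}; see also \cite{St04,St07}. In characteristic three, Salom\~ao \cite{Sal11,Sal14} studied plane quartics with $\ov g=0$, and Borelli, Dorado Moreira and Salom\~ao \cite{BMSa25} classified those with $\ov g=1$ over separably closed fields. In characteristic two, Hilario and St\"ohr \cite{HiSt24} classified the quartics with $\ov g=0$. We know of no earlier classification with $\ov g=2$.

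The closest work to ours is \cite{HiSt25}, where Hilario and St\"ohr treat the case $p=2$, $\ov g=1$. They assume that $C$ has a single non-smooth point $\pp$, and that its image $\pp_1$ on the normalized Frobenius pullback $C_1$ is rational. Under these hypotheses they prove that $C$ is hyperelliptic exactly when the invariant $j$ of $C_1$ vanishes. Otherwise $j$ is a square and $C$ belongs to an explicit family of plane quartics.

Our first theorem needs neither hypothesis. To state it, let $d:K\to\Omega_K:=\Omega_{K|\F_p}$ be the universal derivation, whose kernel is $K^p$. We call a $\ov K$-point \emph{inseparable} if it is not defined over the separable closure $K^s$. In characteristic two we write
\begin{equation}\label{eq:forms}
u=z^2+ax^2+by^2,\qquad q=q_0x^2+q_1xy+q_2y^2,\qquad r=\sum_{i=0}^4r_ix^{4-i}y^i,
\end{equation}
and we call $r$ \emph{even} if $r_1=r_3=0$. All coefficients lie in $K$. The variables $x,y,z$ have weight one and $w$ has weight two. Binary forms are called \emph{coprime} if they have no common zero in $\PP^1(\ov K)$.

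\begin{thm}\label{thm:main}
Let $C$ be a regular proper geometrically integral curve with $g=3$ and $\ov g=1$ over a field $K$ of characteristic two. Then $C$ is isomorphic to a member of exactly one of the following five families. The first three consist of plane quartics.
\begin{enumerate}[\upshape (i)]
\item $u^2+qu+c(x^4+ey^4)=0$, where $c\,q_1(q_0^4e^2+q_1^4e+q_2^4)\neq0$ and one of the following holds:
\[
e=0\text{ and }b\notin K^2;\qquad e\in K^2\setminus K^4\text{ and }\{a,b\}\not\subset K^2;\qquad e\notin K^2.
\]
\item $u^2+qu+r=0$, where $r$ is even and coprime to $q$, $q_1r_2\ne0$, and the two points $u=r=0$ are inseparable.
\item $z^4+qz^2+r=0$, where $q_1=0$, $q_0r_3\ne q_2r_1$, and the two points of the curve with $r_1x^2=r_3y^2$ are inseparable.
\end{enumerate}
The last two consist of hyperelliptic curves, which are double covers of the conic $u=xy$.
\begin{enumerate}[\upshape (i)]\setcounter{enumi}{3}
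\item $u=xy$, $w^2+(x^2+ey^2)w+r=0$, where $r_3\ne er_1$, and either $e\notin K^2$, or $e=0$ and $dr_4\ne r_3\,db$.
\item $u=xy$, $w^2+qw+r=0$, where $r$ is even and coprime to $q$, $q_1\neq0$, and the two points of the curve with $q=0$ are inseparable.
\end{enumerate}
Conversely, every member of these families is regular and geometrically integral, with $g=3$ and $\ov g=1$. Moreover, the following holds.
\begin{enumerate}[\upshape (a)]
\item The curve $\ov C$ has one singular point in {\upshape(i)} and {\upshape(iv)}, and two cusps in the other families. The curve $C_1$ is smooth of genus one, and its invariant $j$ is zero precisely in {\upshape(iii)} and {\upshape(iv)}. In particular, if $\ov C$ has only one singular point, then $C$ is hyperelliptic if and only if $j=0$.
\item In the three alternatives of {\upshape(i)} the point $\pp_1$ has degree $1$, $2$ and $4$ respectively, and
\[ j=\frac{q_1^8}{c^2(q_0^4e^2+q_1^4e+q_2^4)}. \]
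Thus $j$ is a square if and only if $\deg\pp_1\le2$. If $K$ is imperfect, every $j\in K^*$ occurs.
\end{enumerate}
\end{thm}

The quartics of \cite[Theorem~1.1]{HiSt25} are, up to isomorphism, those in the first alternative of (i). In Corollary~\ref{cor:iso} we decide when two members of a family are isomorphic.

Our second theorem removes the hypothesis on the geometric genus as well, and includes characteristic three.

\begin{thm}\label{thm:all}
Let $K$ be any field of characteristic $p\in\{2,3\}$. Up to isomorphism, the regular non-smooth proper geometrically integral curves of arithmetic genus three over $K$ are exactly the curves listed in the following statements.
\begin{center}\upshape
\begin{tabular}{cccc}
\hline
 & $\ov g=0$ & $\ov g=1$ & $\ov g=2$\\ \hline
$p=2$, plane quartics & \ref{thm:20}(i) & \ref{thm:main}(i)--(iii) & \ref{thm:22}(i), (ii)\\
$p=2$, hyperelliptic & \ref{thm:20}(ii), (iii) & \ref{thm:main}(iv), (v) & \ref{thm:22}(iii)\\
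$p=3$, plane quartics & \ref{thm:3}(a) & \ref{thm:3}(b) & \ref{thm:3}(c)\\
$p=3$, hyperelliptic & none & \ref{prop:3hyp}(b) & \ref{prop:3hyp}(a)\\ \hline
\end{tabular}
\end{center}
\end{thm}

Three entries of the table overlap with the earlier work mentioned above: the quartics with $\ov g=0$ in either characteristic, and the quartics with $p=3$, $\ov g=1$. We include short proofs of these, so that the whole list is established over an arbitrary field. We have not tried to minimize the number of coefficients in the normal forms.

The proofs in \cite{HiSt24,HiSt25} build the function field from Riemann--Roch spaces attached to the non-smooth point. We instead find the shape of the equation from a global property of the curve, and decide regularity afterwards by the criteria of Section~\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:elliptic}, and the proof of Theorem~\ref{thm:all} is completed in Sections~\ref{sec:two} and~\ref{sec:three}. In Section~\ref{sec:fib} we return to fibrations and describe the fibres in the geometrically elliptic case.

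\section{Regular curves of genus three}\label{sec:prelim}

Let $K$ be a field of characteristic $p>0$. By a \emph{singular point} of a curve $Y$ over $K$ we mean a singular point $P$ of $\ov Y=Y\otimes_K\ov K$. We denote its singularity degree by $\delta(P)$, and we say that $Y$ is regular at $P$ if it is regular at the closed point below $P$. For a proper geometrically integral curve we have $g-\ov g=\sum_P\delta(P)$.

A \emph{cusp} is a unibranch point with $\delta=1$. Its completed local ring is $\ov K[[t^2,t^3]]$. A plane singularity $f_2+f_3+\dots=0$, with $f_i$ homogeneous of degree $i$, is a cusp if and only if $f_2$ is a square and is coprime to $f_3$. By B\'ezout's theorem, a plane curve with finitely many singular points, all unibranch, is geometrically integral.

For a polynomial $f$ over $K$, let $f^d$ be obtained by applying $d$ to its coefficients. Its values at $\ov K$-points lie in $\Omega_K\otimes_K\ov K$.

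\begin{lem}\label{lem:reg}
Let $Y$ be a proper geometrically connected curve over $K$ with finitely many singular points, and let $P$ be one of them.
\begin{enumerate}[\upshape (a)]
\item If $Y$ is regular, then it is geometrically integral, and $P$ is inseparable and unibranch.
\item If $Y$ is geometrically integral and $[K^s(P):K^s]>\delta(P)$, then $Y$ is regular at $P$. In particular this applies to inseparable points with $\delta=1$.
\item Suppose that near $P$ the curve is defined in $\AAA^{n+1}$ by $f_1,\dots,f_n$. Then $Y$ is regular at $P$ if and only if the $n$ vectors $(\nabla f_i(P),f_i^d(P))$ are linearly independent over $\ov K$.
\end{enumerate}
\end{lem}

\begin{proof}
Regularity is unaffected by separable algebraic extensions of $K$, so in (a) and (b) we may assume $K=K^s$.

(a) The curve is regular and connected, hence integral. It is geometrically irreducible because $K=K^s$, and geometrically reduced because it is generically smooth. As $\ov K(Y)|K(Y)$ is purely inseparable, each valuation of $K(Y)$ has only one extension, and so $P$ is unibranch. Finally, a regular rational point is smooth.

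(b) Let $\OO$ be the local ring below $P$, and $\OO'$ its normalization. The ring $\OO'\otimes\ov K$ lies between $\OO\otimes\ov K$ and its normalization, so $\dim_K\OO'/\OO\le\delta(P)$. This dimension is the length of the $\OO$-module $\OO'/\OO$ multiplied by $[K(P):K]$. Hence it is zero.

(c) This is Zariski's Jacobian criterion. Let $\mm$ be the maximal ideal below $P$ in the polynomial ring $S$. Since $S/\mm$ is separable over $\F_p$, the map $\mm/\mm^2\to\Omega_{S|\F_p}\otimes S/\mm$ is injective \cite[Theorems~25.2 and~26.9]{Mat89}. It sends $f_i$ to the stated vector.
\end{proof}

A count similar to the one in (b) is used in \cite[Proposition~4.4]{IIL20}.

From now on $C$ denotes a regular proper geometrically integral curve with $g=3$. It is \emph{hyperelliptic} if $K(C)$ has a quadratic subfield of genus zero.

\begin{lem}\label{lem:can}
If $C$ is not hyperelliptic then it is a plane quartic. If it is hyperelliptic then it is given in $\PP(1,1,1,2)$ by
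\begin{equation}\label{eq:hyp}
G(x,y,z)=0,\qquad w^2+h(x,y,z)w+f(x,y,z)=0,
\end{equation}
where $G$ defines a smooth conic, and $h,f$ are forms of degrees $2$ and $4$. Isomorphisms are given by linear substitutions of $x,y,z$ over $K$. In the second case they are accompanied by substitutions $w\mapsto\mu(w+\nu)$, with $\mu\in K^*$ and $\nu$ a quadratic form. If $p=2$, the conic can be written as $u=xy$.
\end{lem}

\begin{proof}
We apply to $\ov C$ the following theorem (see \cite{Ros52,KlMa09}). The dualizing sheaf of an integral projective Gorenstein curve of arithmetic genus at least two over an algebraically closed field is globally generated. It is very ample unless the curve has a morphism of degree two to $\PP^1$. In that case the canonical map is this morphism followed by a Veronese embedding.

Thus the canonical map either embeds $C$ as a quartic, or is a flat double cover $\pi:C\to X$ of a smooth conic. In the latter case $K(X)$ is the only quadratic subfield of genus zero. By Euler characteristics the invertible sheaf $\pi_*\OO_C/\OO_X$ has degree $-4$, so it is $\OO_X(-2)$. Since $H^1(\OO_X(2))=0$ we have $\pi_*\OO_C=\OO_X\oplus\OO_X(-2)$. This gives \eqref{eq:hyp} and the description of the isomorphisms. If $p=2$, we take a basis of $K^3$ in which the alternating form associated with $G$ is that of $xy$. The coefficient of $z^2$ is non-zero by smoothness, and after rescaling we get $G=u+xy$.
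\end{proof}

Conversely, all plane quartics and all the curves \eqref{eq:hyp} are geometrically connected local complete intersections of arithmetic genus three.

\section{Geometrically elliptic curves in characteristic two}\label{sec:elliptic}

In this section and the next we assume $p=2$. The normalized Frobenius pullback $C_1$ is the regular proper curve with function field $K\cdot K(C)^2$. It is geometrically integral of geometric genus $\ov g$, and the morphism $\pi:C\to C_1$ is flat and purely inseparable of degree two. Let $g_1$ be its arithmetic genus.

Part (a) of the next proposition is known from \cite[Corollary~2.7]{HiSt22}. Our proof uses the standard description of inseparable double covers, as in \cite{Eke88}.

\begin{prop}\label{prop:cover}
\begin{enumerate}[\upshape (a)]
\item Either $g_1=\ov g$, or $g_1=1$ and $\ov g=0$.
\item If $g_1=1$, then $C_1$ is a curve
\begin{equation}\label{eq:E}
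E:\ w^2+qw+r=0
\end{equation}
in $\PP(1,1,2)$, and $C$ is obtained from $E$ by adding one of the equations
\begin{equation}\label{eq:z}
z^2=w\qquad\text{or}\qquad z^2=ax^2+xy+by^2.
\end{equation}
In the first case $C$ is the quartic $z^4+qz^2+r=0$, and in the second it is hyperelliptic.
\item If $C$ is given by \eqref{eq:E} and \eqref{eq:z}, then $C_1=E$, and the pencil $(x:y)$ is intrinsic to $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Define the invertible sheaf $\LL$ by $\LL^{-1}=\pi_*\OO_C/\OO_{C_1}$. Comparing Euler characteristics gives $\deg\LL=4-2g_1$. On an open cover of $C_1$ the algebra $\pi_*\OO_C$ has bases $1,z_i$, where
\[ z_i^2=f_i,\qquad z_i=\lambda_{ij}z_j+\mu_{ij},\qquad f_i=\lambda_{ij}^2f_j+\mu_{ij}^2. \]

(a) Let $N$ be the normalization of $\ov C_1$. The differentials of the $f_i$ glue to a section of $\LL^2\otimes\Omega_{N|\ov K}$. This section is non-zero, for otherwise $f_i$ would be a square in $\ov K(N)$ and $\ov C$ would be non-reduced.

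Assume $g_1>\ov g$. Then $C_1$ has a singular point, which is unibranch. Its local ring contains no element of valuation one, so the section vanishes at the corresponding point of $N$. Hence its degree $6+2\ov g-4g_1$ is positive. As $\ov g\le g_1-1$, this forces $g_1=1$ and $\ov g=0$.

(b) Now $\deg\LL=2$, and so $\mathrm{Ext}^1(\LL^{-1},\OO_{C_1})=H^1(\LL)=0$. We can therefore take $\mu_{ij}=0$, and $C$ is the cover $z^2=f$ for a section $f\in H^0(\LL^2)$.

By Riemann--Roch, $H^0(\LL)$ has a basis $x,y$ without common zeros, which defines a flat double cover $C_1\to\PP^1$. The direct image of $\OO_{C_1}$ is $\OO\oplus\OO(-2)$. Hence $C_1$ has the form \eqref{eq:E}, and $x^2,xy,y^2,w$ is a basis of $H^0(\LL^2)$. If $f$ involves $w$, we take $f$ as the new $w$. Otherwise $f$ is a binary quadratic form. It involves $xy$ because its differential is non-zero, and rescaling $y$ makes this coefficient $1$.

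(c) The curve $E$ is regular because $C\to E$ is faithfully flat. Its function field contains $K(C_1)$, and $K(C)$ has degree two over both. So $E=C_1$ and $\LL=\OO_E(1)$, and the pencil is the pullback of $|\LL|$.
\end{proof}

We locate the singular points of these curves for arbitrary $q$ and $r$. Put
\[ \eta:=q_1w+r_1x^2+r_3y^2. \]
The partial derivatives of $w^2+qw+r$ with respect to $x,y,w$ are $y\eta$, $x\eta$, $q$. Those of $z^4+qz^2+r$ with respect to $x,y,z$ are $y\eta$, $x\eta$, $0$, where $w=z^2$. In the hyperelliptic case, on the chart $y=1$ with coordinates $x,z,w$, the two gradients are $(1,0,0)$ and $(\eta,0,q)$. The chart $x=1$ is symmetric. Hence the singular points are given by
\begin{equation}\label{eq:sing}
\begin{cases}
q=\eta=0&\text{on $E$,}\\
\eta=0&\text{on the quartic,}\\
q=0&\text{on the hyperelliptic curve.}
\end{cases}
\end{equation}
If $q_1\neq0$, taking $\eta/q_1$ as the new $w$ in \eqref{eq:E} makes $r$ even.

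\begin{lem}\label{lem:j}
If $q_1=0$, then $E$ is smooth if and only if $q_0r_3\ne q_2r_1$, and in that case $j=0$. If $q_1\ne0$ and $r$ is even, then $E$ is smooth if and only if $q$ and $r$ are coprime, and in that case $j=q_1^8/\Res(q,r)$.
\end{lem}

\begin{proof}
The smoothness criteria follow from \eqref{eq:sing}. We compute $j$ over $\ov K$, on the chart $y=1$. If $q_1=0$ we may assume $q=y^2$. Replacing $w$ by $w+r_0^{1/2}x^2$ gives an equation $w^2+w=\text{cubic}$, so $j=0$.

If $q_1\ne0$, we note that $q_1^8/\Res(q,r)$ is invariant under $\mathrm{GL}_2$, since numerator and denominator are both multiplied by the eighth power of the determinant. Evenness is also preserved. So we may assume $q=xy$, and then $\Res(q,r)=r_0r_4$. The functions $X=r_0^{1/2}x$ and $Y=r_0^{1/2}(w+r_0^{1/2}x^2+r_4^{1/2})$ satisfy
\[ Y^2+XY=X^3+r_2X^2+(r_0r_4)^{1/2}X. \]
This Weierstrass equation has discriminant $r_0r_4$ and invariant $j=(r_0r_4)^{-1}$.
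\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cover}, the curve $C$ is given by \eqref{eq:E} and \eqref{eq:z} with $E$ smooth. Conversely, let $Y$ be any curve given by such equations with $E$ smooth. Then $\ov Y$ is homeomorphic to $\ov E$, and we will see that it has one or two singular points. So it is integral. Its function field is $\ov K(E)^{1/2}$, hence it has geometric genus one and $\sum\delta(P)=2$.

It remains to normalize the equations and to decide when $Y$ is regular. If there are two singular points, both have $\delta=1$. By Lemma~\ref{lem:reg} the curve is then regular if and only if both are inseparable, and in that case they are cusps.

\medskip
\emph{Quartics with $q_1=0$.} Here $\eta=r_1x^2+r_3y^2$ has one zero in $\PP^1$, and $q$ does not vanish there. So the quartic has exactly two points with $\eta=0$. This gives (iii).

\medskip
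\emph{Quartics with $q_1\neq0$.} Put $u=\eta/q_1=z^2+ax^2+by^2$. The equation becomes $u^2+qu+r=0$ with a new form $r$, which is even and coprime to $q$. The singular points are given by $u=r=0$. If $r_2\ne0$ there are two of them, and we obtain (ii).

If $r_2=0$, then after interchanging $x$ and $y$ if necessary we have $r=c(x^4+ey^4)$ with $c\neq0$. If $e\in K^4$, a translation of $x$ by a multiple of $y$ gives $e=0$. Let $\xi=e^{1/4}$. Then
\begin{equation}\label{eq:res}
\Res(q,r)=c^2q(\xi,1)^4=c^2(q_0^4e^2+q_1^4e+q_2^4).
\end{equation}
The only singular point is $P=(\xi:1:(a\xi^2+b)^{1/2})$, and $\delta(P)=2$.

If $e\notin K^2$, then $\xi$ has degree four over $K^s$, and the curve is regular by Lemma~\ref{lem:reg}(b). Assume now $e=\eps^2$ with $\eps\in K$. For the quartic form $F$ we have
\[ F^d(P)=q(\xi,1)(\xi^2da+db)+c\,de=q(\xi,1)(\eps\,da+db). \]
By Lemma~\ref{lem:reg}(c) the curve is regular if and only if
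\begin{equation}\label{eq:regi}
\eps\,da+db\ne0.
\end{equation}
For $e=0$ this means $b\notin K^2$. Let $\eps\notin K^2$. Clearly \eqref{eq:regi} fails if $a$ and $b$ are squares. Conversely, if it fails then $d(\eps a+b)=a\,d\eps$. Since $2$-independent elements have linearly independent differentials \cite[Theorem~26.5]{Mat89}, we get $\eps a+b=\alpha^2+\beta^2\eps$ with $\alpha,\beta\in K$. Differentiating gives $a=\beta^2$, and then $b=\alpha^2$. This gives (i).

\medskip
\emph{Hyperelliptic curves with $q_1\neq0$.} We make $r$ even. The form $q$ has two zeros, with one point of the curve over each. This gives (v).

\medskip
\emph{Hyperelliptic curves with $q_1=0$.} After rescaling $w$ and possibly interchanging $x$ and $y$, we have $q=x^2+ey^2$. If $e\in K^2$, a translation of $x$ gives $e=0$. These operations preserve the shape of the conic. The curve $E$ is smooth if and only if $r_3\ne er_1$. The only singular point lies over $(x:y)=(e^{1/2}:1)$, and there $z^2=ae+e^{1/2}+b$.

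If $e\notin K^2$, this value of $z$ has degree four over $K^s$, so the curve is regular. If $e=0$, the two vectors of Lemma~\ref{lem:reg}(c) are $(1,0,0,db)$ and $(r_3,0,0,dr_4)$. They are independent if and only if $dr_4\ne r_3\,db$. This gives (iv).

\medskip
Assertion (a) now follows from Lemma~\ref{lem:j} and Proposition~\ref{prop:cover}(c). It shows that the five families are distinguished by hyperellipticity, the number of singular points and the vanishing of $j$.

In family (i) the point $\pp_1$ is given on $E$ by $u=0$, $x/y=\xi$. So its residue field is $K(\xi)$. The formula for $j$ follows from \eqref{eq:res}, and it shows that $j$ is a square exactly when $e$ is. Finally, take $q=xy$, $c=1$, $a=0$, $b\notin K^2$ and any $e\in K^*$. Either $e\notin K^2$ or \eqref{eq:regi} holds, so the curve is regular, and $j=e^{-1}$. This proves (b).
\end{proof}

\begin{cor}[Isomorphism criterion]\label{cor:iso}
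Put $r=c(x^4+ey^4)$ in family {\upshape(i)}, and $q=x^2+ey^2$ in family {\upshape(iv)}. Two members of the same family, the second written with primes, are isomorphic if and only if there are $\gamma\in\mathrm{GL}_2(K)$ and a linear form $\ell\in K[x,y]$ with the following properties.
\begin{enumerate}[\upshape (a)]
\item In {\upshape(i)} and {\upshape(ii)}, with $s=ax^2+by^2$,
\[ s'\circ\gamma=s+\ell^2,\qquad q'\circ\gamma=q,\qquad r'\circ\gamma=r. \]
\item In {\upshape(iii)}, $q'\circ\gamma=q$ and $r'\circ\gamma=r+q\ell^2+\ell^4$.
\item In {\upshape(iv)} and {\upshape(v)}, with $s=ax^2+xy+by^2$,
\[ s'\circ\gamma=s+\ell^2,\qquad q'\circ\gamma=\mu q,\qquad r'\circ\gamma=\mu^2(r+q\nu+\nu^2) \]
for some $\mu\in K^*$ and some quadratic form $\nu\in K[x,y]$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:can} and Proposition~\ref{prop:cover}(c), an isomorphism can be scaled so that $(x',y')=\gamma(x,y)$ and $z'=z+\ell$. In the hyperelliptic case we also have $w'=\mu(w+\nu)$, and $\nu$ can be taken free of $z$ because $K(C_1)$ is preserved. Now we compare the equations. In (a) the quartic form determines $q$ as the coefficient of $z^2$, then $s$ through the coefficients of $x^3y$ and $xy^3$, and then $r$. The converse is clear.
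\end{proof}

\begin{rem}
The inseparability conditions can be read off from the coefficients.

In (ii) they say that for each zero $(\alpha:\beta)\in\PP^1(K^s)$ of $r_0X^2+r_2XY+r_4Y^2$, the point $(\alpha:\beta:a\alpha+b\beta)$ is not defined over $(K^s)^2$.

In (iii) we may assume $r_1\ne0$. The conditions hold if $r_3/r_1\notin K^2$. Otherwise we can arrange $r_3=0$, and they say that neither root of $W^2+q_2W+r_4$ is a square in $K^s$.

In (v) they say that for each non-trivial zero $(\alpha,\beta)$ of $q$ over $K^s$, the elements $a\alpha^2+\alpha\beta+b\beta^2$ and $r(\alpha,\beta)$ are not both squares in $K^s$.
\end{rem}

\begin{rem}\label{rem:ex}
All five families are non-empty over every imperfect field. For (i) this was shown above. Given $t\notin K^2$, we can take
\begin{itemize}
\item[(ii)] $q=xy$, $r=x^4+x^2y^2+y^4$, $a=0$, $b=t$;
\item[(iii)] $q=y^2$, $r=x^3y+ty^4$;
\item[(iv)] $e=t$, $r=xy^3$, $a=b=0$;
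\item[(v)] $q=xy$, $r=x^4+y^4$, $a=b=t$.
\end{itemize}
\end{rem}

\section{The other geometric genera in characteristic two}\label{sec:two}

In the next theorem $L_1,L_2,L_3$ are linear forms and $R$ is a quadratic form over $K$ in two variables. In the equations they are evaluated at $(U,V)$.

\begin{thm}\label{thm:22}
Let $p=2$ and $\ov g=2$. Then $C$ is isomorphic to a member of exactly one of the following families.
\begin{enumerate}[\upshape (i)]
\item $R+z(xL_1+yL_2)+z^2L_3=0$, with $U=x^2+az^2$ and $V=y^2+bz^2$. Here $\{a,b\}\not\subset K^2$, the forms $L_1,L_2$ are linearly independent, and $xL_1(x^2,y^2)+yL_2(x^2,y^2)$ is coprime to $R(x^2,y^2)$ and to $(a^{1/2}L_1+b^{1/2}L_2+L_3)(x^2,y^2)$.

\item $R+z(xL_1+yL_2)+y^2L_3=0$, with $U=x^2+ay^2$ and $V=z^2$. Here $a\notin K^2$, the forms $L_1,L_2$ are linearly independent, and the constants $l_i=L_i(1,0)$ satisfy $l_3\ne0$ and $R(1,0)(l_2^2+al_1^2)\ne l_1^2l_3$.

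\item $u=xy$, $w^2+x\ell w+xm+cy^4=0$, with $\ell,m\in K[x,y,z]$ forms of degrees $1$ and $3$. Here $\{b,c\}\not\subset K^2$, and the curve
\begin{equation}\label{eq:gen2}
v^2+\sigma\tilde\ell\,v+\tilde m+c^{1/2}\tau^4\tilde\ell=0
\end{equation}
in $\PP(1,1,3)$ is smooth. The tilde denotes evaluation at $(\sigma^2,\tau^2,a^{1/2}\sigma^2+\sigma\tau+b^{1/2}\tau^2)$.
\end{enumerate}
Conversely, all these curves are regular and geometrically integral, with $g=3$ and $\ov g=2$.
\end{thm}

The proof uses the mixed partial derivatives of the quartic form. They encode the Cartier operator \cite{StVo87}, and they also underlie the normal forms for smooth quartics in \cite{Wall95}.

\begin{proof}
The curve has exactly one singular point $P$, which is an inseparable cusp. Let $\Spec A$ be the closed subscheme of $C$ defined by the Jacobian ideal. From the local equation $Y^2=X^3$ we get $A\otimes\ov K\cong\ov K[X,Y]/(X^2,Y^2)$. All squares in this algebra are scalars, so all squares in $A$ lie in $K$. Hence
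\begin{equation}\label{eq:sq}
K(P)^2\subset K.
\end{equation}

\emph{Quartics.} Every quartic form can be written as
\[ F=Q(x^2,y^2,z^2)+yzF_{yz}+xzF_{xz}+xyF_{xy}, \]
where the three mixed partials are linear combinations of $x^2,y^2,z^2$. In particular the first partials lie in the ideal that the mixed partials generate.

We claim that the mixed partials vanish at $P$ and span a space of dimension two. This can be checked in any coordinates over $\ov K$. So let $P=(0:0:1)$ and $F=y^2z^2+zf_3(x,y)+f_4(x,y)$, with $f_3(1,0)=1$. Then the mixed partials lie in the span of $x^2$ and $y^2$, and $F_{xz}=(x+\lambda y)^2$ for some $\lambda$. If they were all multiples of $F_{xz}$, every point of the curve on the line $x=\lambda y$ would be singular. But this line meets the curve at $P$ with multiplicity two only, so it also meets it elsewhere. This proves the claim.

Thus there is, up to a scalar, exactly one $K$-linear relation among the mixed partials. It is an element of $\bigwedge^2K^3$, hence decomposable, and so it defines a line in $\PP^2_K$ intrinsic to $C$. We choose coordinates in which this line is $z=0$. Then $F_{xy}=0$.

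By \eqref{eq:sq}, either $P=(a^{1/2}:b^{1/2}:1)$ or, after possibly interchanging $x$ and $y$, $P=(a^{1/2}:1:0)$. Here $a,b\in K$. In the first case we use the basis $U,V,z^2$ of $\langle x^2,y^2,z^2\rangle$, and in the second the basis $U,V,y^2$. Since $Q$, $F_{xz}$ and $F_{yz}$ vanish at $P$, we obtain the equations in (i) and (ii), with $L_1,L_2$ independent. The inseparability of $P$ means $\{a,b\}\not\subset K^2$ in (i) and $a\notin K^2$ in (ii).

Now take any such equation. By Lemma~\ref{lem:reg}, it defines a curve of the required type if and only if $P$ is a cusp and there is no other singular point. We have
\[ \nabla F=(zL_1,\ zL_2,\ xL_1+yL_2), \]
and $P$ is the only point with $L_1=L_2=0$. So any other singular point lies on $z=0$.

In (i), the singular points on $z=0$ are the common zeros of $xL_1+yL_2$ and $R$. With $X=x+a^{1/2}z$ and $Y=y+b^{1/2}z$ we have $(U,V)=(X^2,Y^2)$ and
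\[ F=z^2(a^{1/2}L_1+b^{1/2}L_2+L_3)+z(XL_1+YL_2)+R. \]
The criterion for a cusp gives the remaining coprimality condition.

In (ii), the only candidate other than $P$ is $(l_2:l_1:0)$. There $U=l_2^2+al_1^2$, which is non-zero since $a\notin K^2$. This point lies on the curve if and only if $R(1,0)(l_2^2+al_1^2)=l_1^2l_3$. With $X=x+a^{1/2}y$ we have $(U,V)=(X^2,z^2)$ and
\[ F=y^2L_3+yz(a^{1/2}L_1+L_2)+(R+zXL_1). \]
So $P$ is a cusp if and only if $L_3(X^2,z^2)$ is coprime to $z$, and $L_3$ is coprime to $a^{1/2}L_1+L_2$. The first condition is $l_3\neq0$. It implies the second, because a $K$-rational zero of $a^{1/2}L_1+L_2$ would be a common zero of $L_1$ and $L_2$.

The two families are distinguished by whether $P$ lies on the intrinsic line.

\medskip
\emph{Hyperelliptic curves.} We use \eqref{eq:hyp} with the conic $u=xy$, and we may assume $y(P)=1$. Then $x(P)=u(P)$ lies in $K$ by \eqref{eq:sq}, and after a translation $x(P)=0$. The line $x=0$ is tangent to the conic at the image of $P$.

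Denote by a prime the derivative with respect to a local parameter of the conic. As $P$ is singular, $h$ and $h'w+f'$ vanish at $P$. As the tangent cone is a square, $h'$ vanishes at $P$ as well, and hence so does $f'$. Put $c=f(P)=w(P)^2\in K$. Then $h$ and $f+cy^4$ vanish on the scheme $x=u=0$. Modulo the equation of the conic we therefore have $h=x\ell$ and $f=xm+cy^4$.

Any curve of this shape is singular at $P=(0:1:b^{1/2}:c^{1/2})$. We parametrize the conic over $\ov K$ as in the statement, substitute $w=\sigma v+c^{1/2}\tau^4$, and divide by $\sigma^2$. The result is \eqref{eq:gen2}, a flat double cover of $\PP^1$ of arithmetic genus two that agrees with our curve where $\sigma\neq0$. So our curve is geometrically integral with $\ov g=2$ if and only if \eqref{eq:gen2} is smooth. In that case $P$ is the only singular point and $\delta(P)=1$. Regularity then means that $P$ is inseparable, that is, $\{b,c\}\not\subset K^2$.
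\end{proof}

Family (i) of the next theorem gathers into one equation the five families of \cite[Theorem~1.1]{HiSt24}.

\begin{thm}\label{thm:20}
Let $p=2$ and $\ov g=0$. Then $C$ is isomorphic to a member of exactly one of the following families, in which $\nu=\nu_0x^2+\nu_1xy+\nu_2y^2$.
\begin{enumerate}[\upshape (i)]
\item $z^4+(x^2+ey^2)(\lambda z^2+\nu)+cy^4=0$, where $\nu_1\ne0$ and
\[ dc\ne(\lambda c^{1/2}+\nu(e^{1/2},1))\,de. \]
\item $u=xy$, $w^2+(x^2+ey^2)(w+\nu)+cy^4=0$, where
\[ dc\ne(c^{1/2}+\nu(e^{1/2},1))\,de. \]
\item $u=xy$, $w^2=f$, where $f=f_4(x,y)+zf_3(x,y)$ with $f_i$ of degree $i$ and $f_3(1,0)\ne0$, and where
\[ f^d\ne f_x\cdot(x^2da+db) \]
at each point of the conic with $y=1$ and $f_3=0$.
\end{enumerate}
Conversely, all these curves are regular and geometrically integral, with $g=3$ and $\ov g=0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cover} we have $g_1\le1$. Suppose first that $g_1=1$. Then $C$ is given by \eqref{eq:E} and \eqref{eq:z}, and $E$ has a cusp. If $q_1$ were non-zero, the tangent cone at a singular point of $E$ would have a non-zero mixed term. So $q_1=0$, and by \eqref{eq:sing} the forms $q=q_0x^2+q_2y^2$ and $\eta=r_1x^2+r_3y^2$ have a common zero. As $C$ is generically smooth, $\eta\neq0$ in the quartic case and $q\ne0$ in the hyperelliptic case.

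After possibly interchanging $x$ and $y$, both forms are multiples of some $x^2+ey^2$. The sum of $r$ and $xy\eta$ is even, so $r=(x^2+ey^2)\nu+cy^4$ with $\nu_1=r_1$. Rescaling $w$ in the hyperelliptic case, we obtain the equations (i) and (ii).

Each of these curves has one singular point, with $x=e^{1/2}$, $y=1$ and $w=c^{1/2}$, where $w=z^2$ in (i). The stated inequalities are the criterion of Lemma~\ref{lem:reg}(c) at this point. When they hold, the curve is geometrically integral by Lemma~\ref{lem:reg}(a). It has $g_1=1$ and $\ov g=0$, because $C_1=E$ is singular.

Suppose next that $g_1=0$. Then $C_1$ is the conic of Lemma~\ref{lem:can}. The cover is inseparable, so $h=0$. Modulo the conic we can write $f=f_4+zf_3$. On the chart $y=1$ the two vectors of Lemma~\ref{lem:reg}(c) are
\[ (1,0,0,\,x^2da+db)\qquad\text{and}\qquad(f_x,f_3,0,\,f^d). \]
Thus the singular points are given by $f_3=0$, and $f_3$ is not the zero form. The field $K$ is imperfect, hence infinite, so a substitution in $\mathrm{SL}_2(K)$ gives $f_3(1,0)\ne0$. The regularity criterion is then the one stated in (iii). When it holds, the curve is geometrically integral and is an inseparable double cover of a conic, so $g_1=\ov g=0$.
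\end{proof}

\section{Curves of genus three in characteristic three}\label{sec:three}

In this section $p=3$. We first determine the singularities, using the fact that the Jacobian ideal of a regular curve is invertible. Restrictions of this kind are studied in \cite{Sc08}.

\begin{lem}\label{lem:3}
If $C$ is a plane quartic, then all its singular points are cusps, unless $\ov C$ is projectively equivalent to $y^3z=x^4$.
\end{lem}

\begin{proof}
The Jacobian ideal, which is the first Fitting ideal of the sheaf of differentials, commutes with base change. So it is locally principal on $\ov C$.

A unibranch double point has a formal equation $Y^2=X^n$ with $n\in\{3,5,7\}$. If $n\neq3$, its Jacobian ideal is $(t^n,t^{2n-2})\subset\ov K[[t^2,t^n]]$. This ideal is not principal, as $t^{n-2}$ does not belong to the ring.

If there is a unibranch triple point, the equation is $y^3z=f_4(x,y)$ with $f_4(1,0)\ne0$. Changing $x$ and $z$ we get $f_4=x^4+cx^2y^2$. At $(0:0:1)$ the functions $x$ and $y$ have valuations $3$ and $4$. If $c\neq0$, the two partial derivatives have valuations $9$ and $10$. They cannot generate a principal ideal, since the local ring has no element of valuation one.
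\end{proof}

Below $M=ax^3+by^3+cz^3$ denotes a diagonal cubic form over $K$. Over $\ov K$ it is the cube of a linear form, so it stays diagonal under linear substitutions.

\begin{thm}\label{thm:3}
Let $p=3$, and let $C$ be non-hyperelliptic and non-smooth. Then $C$ is isomorphic to one of the following quartics.
\begin{enumerate}[\upshape (a)]
\item If $\ov g=0$:
\[ y^3z=x^4+ax^2z^2+bxz^3+cz^4, \]
where $\xi^2da+\xi\,db+dc\neq0$ for each $\xi\in\ov K$ with $\xi^3-a\xi+b=0$.

\item If $\ov g=1$:
\[ G^2=zM, \]
where either $G=x^2-yz$, or $G=q(x,y)+ez^2$ with $q$ a non-degenerate quadratic form and $e^2\ne c$. Moreover, $G=M=0$ consists of exactly two points, which are inseparable and do not lie on $z=0$.

\item If $\ov g=2$:
\[ \ell\cdot(y^3-ax^3)+H=0, \]
where $a\notin K^3$, $\ell$ is a linear form in $x,y,z$, and for some ternary quadratic form $G$
\[
H=z^2G(x,y,z)\qquad\text{or}\qquad H=G(y^2-xz,\ yz-ax^2,\ z^2-axy).
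\]
Put $\eps=0$ or $\eps=1$ accordingly, and $\theta=a^{1/3}$. Write the value of the quartic form at $(x,\,y+\theta x,\,z+\eps\theta^2x)$ as $x^2f_2+xf_3+f_4$ with $f_i\in\ov K[y,z]$. Then the binary sextic $f_3^2-f_2f_4$ has six distinct zeros.
\end{enumerate}
Conversely, all these quartics are regular and geometrically integral, with the stated geometric genus.
\end{thm}

Over a separably closed field, the shape of the equation in (b) was found in \cite{BMSa25} by a descent argument.

\begin{proof}
(a) By Lemma~\ref{lem:3}, either $\ov C$ is $y^3z=x^4$ or it has three cusps. A rational curve with three cusps and no other singularities is determined by three points on $\PP^1$, and so it is unique up to isomorphism. The quartic $y^3z=x^4+x^2z^2$ is such a curve. As plane quartics are canonically embedded, $\ov C$ is projectively equivalent to it in the second case.

In both cases the three partial derivatives of the quartic form $F$ are linearly dependent over $\ov K$, hence over $K$. We choose coordinates with $F_y=0$, so that $F=y^3l(x,z)-f(x,z)$. Since $\ov C$ is integral, $l$ is non-zero and does not divide $f$. Taking $l=z$, rescaling $x$ and $y$ by a common factor and translating $x$, we obtain the stated equation.

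Any such curve is smooth on $z=0$, and its singular points are given by $x^3-ax+b=0$, $z=1$. The stated condition is that of Lemma~\ref{lem:reg}(c). When it holds, the curve is geometrically integral and purely inseparable over the $x$-line, so $\ov g=0$.

\medskip
(b) By Lemma~\ref{lem:3} there are two cusps. Over $\ov K$ we place them at $(1:0:0)$ and $(0:1:0)$. Then $F$ has degree at most two in $x$ and in $y$, and we may assume $F(x,y,0)=x^2y^2$. Translating $x$ and $y$ by multiples of $z$, we can take $y^2$ and $x^2$ as the two tangent cones. Then $F\equiv x^2y^2+2\lambda xyz^2\equiv(xy+\lambda z^2)^2$ modulo $z^3$, for some $\lambda$. In the original coordinates this says that
\[ F=G^2-\ell m^3 \]
over $\ov K$, where $\ell$ and $m$ are linear, and the line $m=0$ meets the conic $G=0$ transversally at the two cusps. As $G$ and $m$ are local coordinates there, $\ell$ does not vanish at the cusps.

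Let $Z\subset\PP^2_K$ be defined by $F$ and its partial derivatives. Each cusp $Y^2=X^3$ contributes $\ov K[X]/(X^3)$, so $Z$ has degree six. The scheme $\ov Z$ contains the complete intersection $G=m^3=0$, which also has degree six. Hence its homogeneous ideal is $(G,m^3)$. Up to scalars, $G$ is the only quadric in this ideal. Also $m^3$ is the only diagonal cubic in it, since $G$ is not a square and so divides no non-zero cube of a linear form.

Therefore $G$ and $m^3$ are proportional to forms over $K$. The subspaces $\ov K G^2$ and $m^3\langle x,y,z\rangle$ are thus defined over $K$, and their sum is direct. So the two summands of $F$ are defined over $K$. After rescaling $F$ and changing coordinates we have $F=G^2-zM$ over $K$.

For any such form, the singular points with $G=0$ are the points $G=M=0$. Those with $G\ne0$ are the points of the curve with $z\ne0$ and $G_x=G_y=0$.

Let $q=G(x,y,0)$. It is non-zero, because no point $G=M=0$ lies on $z=0$. If $q$ is non-degenerate, a translation gives $G=q+ez^2$. If we had $c=e^2$, then $(0:0:1)$ would be either a third singular point, or a singular point of the conic lying on $m=0$. Both are impossible.

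If $q$ has rank one, then after rescaling $G$ and $M$ and changing $x$ and $y$ we have $G=x^2-yz$ or $G=x^2+ez^2$. In the latter case transversality gives $e\ne0$ and $b\ne0$. Then the point $(0:y:1)$ with $by^3+c=e^2$ is a third singular point, so this case does not occur.

Conversely, under the stated conditions the singular points are exactly the two points $G=M=0$. At each of them the local equation is $G^2=m^3$ in the local coordinates $G,m$. So they are inseparable cusps, and Lemma~\ref{lem:reg}(b) applies.

\medskip
(c) There is one singular point $P$, an inseparable cusp. The scheme $Z$ now has degree three, so $K(P)|K$ is purely inseparable of degree three. The coordinates of $P$, one of them normalized to $1$, span a $K$-vector space of dimension two or three. We may accordingly assume $P=(1:\theta:\eps\theta^2)$ with $\eps=0$ or $\eps=1$, where $\theta^3=a\in K\setminus K^3$.

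On the chart $x=1$ the maximal ideal below $P$ is $I=(N,S)$, where $N=z-\eps y^2$ and $S=y^3-a$. If $F=\alpha N+\beta S$, then $\nabla F\equiv\alpha\nabla N$ modulo $I$. So a quartic is singular at $P$ if and only if it lies in $(N^2,S)$. The quotient by this ideal has the basis $y^iN^j$ with $i\le2$ and $j\le1$, and these polynomials have degree at most four. Hence the quartic forms singular at $P$ form a vector space of dimension $15-6=9$.

This space contains the forms $\ell\cdot(y^3-ax^3)$, and also the forms $H$, which lie in $I^2$. If $\eps=0$, these are clearly independent subspaces of dimensions $3$ and $6$.

Let $\eps=1$. For $\zeta=z+y\theta+x\theta^2$ we have
\[ \zeta^2=(z^2-axy)-(yz-ax^2)\theta+(y^2-xz)\theta^2,\qquad \zeta^4=(z^3+ay^3+a^2x^3)\,\zeta. \]
So the three quadrics define a birational map of the plane. They are therefore algebraically independent, and the forms $H$ fill a space of dimension six. If $\ell S\in I^2$, then $\ell(P)=0$, and so $\ell=0$. Thus the two subspaces are again independent. In both cases they span the whole space, and $F$ has the stated shape.

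If such a quartic is geometrically integral with $\ov g=2$, then $f_2\ne0$. Projection from $P$ shows that it is birational over $\ov K$ to the curve $v^2=f_3^2-f_2f_4$, so the sextic has six distinct zeros. Conversely, assume that it has six distinct zeros. Then it is not a square and the $f_i$ have no common factor, so $F$ is absolutely irreducible, and $\ov g=2$. Hence $P$ is the only singular point and $\delta(P)=1$. The curve is regular by Lemma~\ref{lem:reg}(b).
\end{proof}

\begin{prop}\label{prop:3hyp}
Let $p=3$, and let $C$ be hyperelliptic and non-smooth. Then $\ov g\ge1$, and $C$ is isomorphic to one of the following curves.
\begin{enumerate}[\upshape (a)]
\item If $\ov g=2$: the curve $v^2=(x^3-ay^3)f_5(x,y)$ in $\PP(1,1,4)$, where $a\notin K^3$ and the quintic form $f_5$ has five distinct zeros.
\item If $\ov g=1$: the curve $G=0$, $w^2=zM$, where the conic $G=0$ is smooth, meets $z=0$ in two distinct points, and meets $M=0$ in exactly two points, both inseparable.
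\end{enumerate}
Conversely, all these curves are regular and geometrically integral, with $g=3$ and the stated geometric genus.
\end{prop}

\begin{proof}
In \eqref{eq:hyp} we may take $h=0$. The curve is regular if and only if the divisor $D$ of $f$ on the conic is reduced. Write $D=D'+D''$, where $D'$ consists of the inseparable points. As $\deg D=8<9$, the geometric points of $D'$ have multiplicity three, and each of them gives a cusp. So $\deg D'=3(3-\ov g)$, which is $3$ or $6$.

If $\deg D'=3$, the conic has a divisor of odd degree, so it is $\PP^1_K$. This gives (a). If $\deg D'=6$, then $D''$ has degree two and is cut out by a line, say $z=0$. Over $\ov K$ the homogeneous ideal of $D'$ is $(G,m^3)$, where $m=0$ is the line through its two points. As in the proof of Theorem~\ref{thm:3}(b), $m^3$ is proportional to a form $M$ over $K$. This gives (b). Conversely, in both cases the conditions imply that $D$ is reduced, with $\deg D'$ as required.
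\end{proof}

This completes the proof of Theorem~\ref{thm:all}. In all the families, isomorphisms are given by the substitutions of Lemma~\ref{lem:can}. For $p=5$ and $p=7$ the last proof also shows that the non-smooth hyperelliptic curves are the curves $v^2=(x^p-ay^p)f_{8-p}(x,y)$, where $a\notin K^p$ and $f_{8-p}$ has $8-p$ distinct zeros.

\begin{rem}
The families with $\ov g=2$ are non-empty over every imperfect field of the relevant characteristic. This is clear for Proposition~\ref{prop:3hyp}(a). In Theorem~\ref{thm:22}, given $t\notin K^2$, we can take
\begin{itemize}
\item[(i)] $a=t$, $b=0$, $L_1=V$, $L_2=L_3=U$, $R=U^2+UV+V^2$;
\item[(ii)] $a=t$, $L_1=V$, $L_2=L_3=U$, $R=U^2$;
\item[(iii)] $a=b=0$, $c=t$, $\ell=x$, $m=y^2z$.
\end{itemize}
In Theorem~\ref{thm:3}(c) the condition on $\ell$ and $G$ is open and $K$ is infinite, so it is enough to satisfy it over $\ov K$. For $\eps=0$, the choice $\ell=x$, $G=x^2-yz$ gives the sextic $(y^3-\theta z^3)^2+yz^5$. For $\eps=1$ we use the translated coordinates and put $z_1=z+\theta y$. The ideal $(N^2,S)$ becomes $((z_1-y^2)^2,y^3)$. It contains the quartic $xy^3+(y^2-xz_1)^2+z_1^4$, whose sextic is $y^6-y^5z_1-z_1^6$. Both sextics have six distinct zeros.
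\end{rem}

\section{Geometrically elliptic fibrations by quartic curves}\label{sec:fib}

Let $k$ be algebraically closed of characteristic two. Let $\Phi:T\to B$ be a proper morphism of smooth $k$-varieties whose generic fibre is a geometrically integral non-hyperelliptic curve with $g=3$ and $\ov g=1$. We spread out the isomorphism of Proposition~\ref{prop:cover}. After shrinking $B$, the total space becomes the hypersurface
\[ z^4+qz^2+r=0 \]
in $\PP^2\times B$, where the coefficients of $q$ and $r$ are regular functions and the family $w^2+qw+r=0$ is smooth over $B$. Conversely, each quartic of Theorem~\ref{thm:main} over $k(B)$ defines such a hypersurface. Its singular locus misses the generic fibre, so by properness the total space is smooth over a dense open subset of $B$.

Let $B'\to B$ be the purely inseparable cover with $\OO_{B'}=\OO_B^{1/2}$. Let $q'$ and $r'$ be the forms whose coefficients are the square roots of those of $q$ and $r$. The following statement extends results of \cite[Section~3]{HiSt25} to all these fibrations.

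\begin{thm}\label{thm:fib}
\begin{enumerate}[\upshape (a)]
\item The smooth genus one fibration $v^2+q'(\sigma,\tau)v+r'(\sigma,\tau)=0$ over $B'$ covers $\Phi$ by the map $(\sigma:\tau:v)\mapsto(\sigma^2:\tau^2:v)$. On each fibre this map is the normalization.
\item The tangents at the smooth points of a fibre of $\Phi$ pass through $(0:0:1)$. The fibre has two inflection points if its invariant $j$ is non-zero, and one if $j=0$. They have contact of order four.
\item If a fibre has only one singular point, give it the group structure of its normalization, with this point as origin. Then its inflection points are exactly its points of order four.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ be a fibre of $\Phi$, and $E$ the corresponding curve \eqref{eq:E}.

(a) The value of $z^4+qz^2+r$ at $(\sigma^2,\tau^2,v)$ is $(v^2+q'v+r')^2$, so the map is well defined. Its composite with $Q\to E$ squares the coordinates and has degree two. As $Q\to E$ also has degree two, the map is birational.

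(b) The partial derivative with respect to $z$ vanishes, which gives the first assertion. On the line over a point $(x:y)$ the equation is $(z^2+q^{1/2}z+r^{1/2})^2=0$. So the order of contact at a smooth point is two if $q\ne0$, and four if $q=0$. The points with $q=0$ are smooth by \eqref{eq:sing}. There are two of them if $q_1\neq0$ and one if $q_1=0$, and we conclude by Lemma~\ref{lem:j}.

(c) The normalization of $Q$ maps to $E$ by a bijective isogeny, so we may work on $E$. The equation has the shape of Theorem~\ref{thm:main}(i), and the origin $O$ is the only zero of $u$. Let $O'$ be the other point over $(\xi:1)$. It differs from $O$ because $q(\xi,1)\neq0$. The sections $u$ and $(x+\xi y)^2$ show that $4O\sim2O+2O'$, so $O'$ has order two. Each of the two points $W$ with $q=0$ satisfies $2W\sim O+O'$, and therefore has order four. An ordinary elliptic curve in characteristic two has exactly two points of order four.
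\end{proof}

We end with two pencils, with parameter $t$, which show that the conclusions of \cite[Theorem~1.1]{HiSt25} change when $\pp_1$ is not rational. The pencil
\[ z^4+xyz^2+x^4+ty^4=0 \]
belongs to family (i). It has one moving singularity, with $\deg\pp_1=4$, and $j=t^{-1}$ is not a square in $k(t)$. The pencil
\[ z^4+y^2z^2+x^3y+ty^4=0 \]
belongs to family (iii). It also has just one moving singularity, namely the curve $x=0$, $z^4+y^2z^2=ty^4$, which meets the general fibre in two cusps. Here $j=0$, although the generic fibre is not hyperelliptic. So in the last sentence of Theorem~\ref{thm:main}(a) the singular points must be counted over $\ov K$.

\end{document}
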